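\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of regularity for degenerate eikonal equations]{A short proof of H\"older regularity for the minimum time and for degenerate eikonal equations with set-valued Lie brackets}
\author{Claude}
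\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardi, Feleqi and Soravia showed that a condition on set-valued iterated Lie brackets at the boundary gives H\"older continuity of the minimum time of a symmetric system, and well-posedness and H\"older continuity for the Dirichlet problem for a degenerate eikonal equation. Their argument depends on an asymptotic formula for nonsmooth multi-flows and on a nonsmooth Chow--Rashevskii theorem, each the subject of a separate paper. We give a short proof that assumes neither. It covers brackets of every length and shape, with the same regularity of the vector fields and the same exponents.
\end{abstract}

\keywords{Minimum time function, set-valued Lie brackets, eikonal equation, viscosity solutions.}

\maketitle

\section{Introduction}

This paper is concerned with the Dirichlet problem
\begin{equation}\label{eik}
\left\{\begin{aligned}
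&\sum_{i=1}^\nu |f_iu|^2+2\sum_{i=1}^\nu b_i(x)f_iu=h^2(x) &&\text{in }\Omega,\\
&u=g &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\Omega\subsetneq\R^n$ is open, $f_1,\dots,f_\nu$ are vector fields, $f_iu=f_i\cdot\nabla u$, and the equation holds in the viscosity sense. The fields need not span $\R^n$, so solutions need not be Lipschitz. Their regularity is governed by the time $T$ needed to reach $\R^n\setminus\Omega$ along the fields, see \cite{BCD,BS}. For smooth data, a Lie bracket of length $k$ transversal to the boundary bounds $T$ by the power $1/k$ of the distance.

Bardi, Feleqi and Soravia \cite{BFS} obtained the same exponent when the brackets exist only almost everywhere, and are completed to set-valued maps as in Rampazzo and Sussmann \cite{RS01,RS07} and Feleqi and Rampazzo \cite{FR17}. Their main result is \cite[Theorem 4.3]{BFS} on problem \eqref{eik}, together with its counterpart for $T$, \cite[Theorems 3.4 and 3.7]{BFS}. It relies on two substantial theorems. One is the asymptotic formula for nonsmooth multi-flows of \cite{FR17}. The other is the nonsmooth Chow--Rashevskii theorem, which Feleqi, Gupta and Rampazzo \cite{FGR} deduce from that formula through Sussmann's generalized differential quotients. For other treatments of nonsmooth H\"ormander fields see \cite{BBP,MM}, and for later work on the attainability of targets see \cite{So}.

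Our goal is a short proof of the whole chain, with three simplifications.

First, a multi-flow is treated as the time-one map of a single time-dependent field. We record only that the jets of this field are close to a certain convex set. This property passes through brackets, pull-backs and averages, so the asymptotic formula follows by a brief induction.

Second, the target is reached without differentiating a distance function and without a generalized differential calculus. An inclusion of sets suffices at a boundary point with an inner cone, and a linear homotopy suffices at an isolated point.

Third, the interior theory reduces to one inequality, obtained by stopping two trajectories when the first of them exits. It yields the openness of the controllable set, the blow-up at its boundary and the modulus of continuity, both for $T$ and for \eqref{eik}.

Several ingredients are borrowed. Identity \eqref{comm} is an instance of the chronological calculus of Agrachev and Gamkrelidze \cite{AG}. It appears for autonomous fields in \cite{RS01,RS07}, and it is the recursive step behind the $(2m-2)$-parameter integrating brackets of \cite{FR15}. Our point is that this recursion need not be unfolded. Combining such formulas with mollification goes back to \cite{RS07}, and is suggested for longer brackets in \cite{FR15}. The degree argument is the one that commonly underlies nonsmooth open mapping theorems. Propagation from the boundary by dynamic programming is classical \cite[Chapter IV]{BCD}, and uniqueness for the free boundary problem is due to Bardi and Soravia \cite{BS}. We use without proof only elementary ODE theory, the Brouwer degree, and textbook facts on viscosity solutions recalled in Section \ref{sec:eik}.

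The printed statement of \cite[Theorem 4.3]{BFS} needs a correction when $\Omega$ is unbounded or $h$ vanishes on $\partial\Omega$. Its proof uses lower bounds on $g$ and on the running cost that are not among its hypotheses, and without them the statement is false. We make them explicit in \eqref{lower}. The necessary conditions of \cite[Section 5]{BFS} are a separate matter and are not discussed here.

Section \ref{sec:br} deals with brackets and multi-flows, and Section \ref{sec:time} with the minimum time. Section \ref{sec:eik} treats the eikonal equation and ends with examples on the role of \eqref{lower}.

\section{Set-valued brackets, jets, and multi-flows}\label{sec:br}

We write $[X,Y]=DY\,X-DX\,Y$, and $\theta^*X=(D\theta)^{-1}(X\circ\theta)$ for the pull-back by a diffeomorphism $\theta$. The closed unit ball of $\R^n$ is $\Bb$. A point $x_0$ is fixed throughout this section.

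\subsection{Set-valued brackets in terms of jets}

The \emph{$q$-jet} $j^qX(x)$ is the list of the derivatives of $X$ at $x$ of orders $0,\dots,q$. By the Leibniz rule there is a bilinear map between finite-dimensional spaces, also written as a bracket, such that
\[
j^q[X,Y](x)=[\,j^{q+1}X(x),\,j^{q+1}Y(x)\,].
\]

Let $B$ be a formal iterated bracket of \emph{length} $m$, that is, with $m$ entries, and let $\ff=(f_1,\dots,f_m)$. The \emph{depth} of a sub-bracket of $B$ is the number of sub-brackets that properly contain it. The \emph{basic} sub-brackets are those of length two, and the single entries that do not belong to one of length two. For instance, the basic sub-brackets of $[[f_1,f_2],f_3]$ are $[f_1,f_2]$ and $f_3$, both of depth one.

Let $m\ge2$. The tuple $\ff$ is \emph{of class $C^{B-1,1}$} near $x_0$ if each entry of depth $q$ belongs to $C^{q-1,1}=W^{q,\infty}$ there. Then, for a basic $S$ of depth $q$, the jet $j^qS(\ff)$ is defined and bounded on a set of full measure near $x_0$. We put
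\begin{equation}\label{K}
\begin{aligned}
K_S&=\co\{\text{limit points of } j^qS(\ff)(x)\text{ as }x\to x_0\} &&\text{if $S$ is basic of depth $q$},\\
K_S&=\co\{[p',p'']: p'\in K_{S'},\ p''\in K_{S''}\} &&\text{if $S=[S',S'']$ has length at least 3}.
\end{aligned}
\end{equation}
These sets are nonempty, compact and convex. The \emph{set-valued bracket} is
\[
B(\ff)(x_0)=K_B\subset\R^n .
\]

This is the bracket of \cite{FR17,BFS}, see \cite[Definition 2.10]{FGR}. There one translates each basic sub-bracket by its own vector, evaluates $B$ at $x_0$, and takes the convex hull of the limits as the translations tend to zero. The value of $B$ is a multilinear function of the jets of the basic sub-brackets, so the intermediate convex hulls in \eqref{K} do not change the final one. Our proofs work whichever set of full measure is used in \eqref{K}.

For $m=1$, as in \cite{BFS}, class $C^{B-1,1}$ means that the field $f$ is an upper semicontinuous set-valued map with nonempty compact convex values. In this case $B(\ff)(x_0)=K_B=f(x_0)$.

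\subsection{Regularized multi-flows}

Multiply the fields by a smooth cut-off function with small support, equal to $1$ near $x_0$. Let $f_i^\e$ be the convolution of the result with a nonnegative mollifier supported in $\e\Bb$. A set-valued field is first replaced by a Borel selection, such as its element of least norm. All the fields in the rest of this section are smooth and supported in a fixed ball.

The \emph{multi-flow} $\Psi_S=\Psi_S^{t,\e}$ is the time-$t$ flow of $f_i^\e$ if $S$ is the $i$-th entry, and
\[
\Psi_{[S',S'']}=\Psi_{S''}^{-1}\circ\Psi_{S'}^{-1}\circ\Psi_{S''}\circ\Psi_{S'} .
\]
For $r\in\R$ we set $t=|r|^{1/m}$ and
\[
E^\e_r=\Psi_B^{t,\e}\quad\text{if } r\ge0,\qquad E^\e_r=(\Psi_B^{t,\e})^{-1}\quad\text{if } r<0 .
\]
The point $E^\e_r(x)$ depends continuously on $(r,x)$. It is reached from $x$ along a fixed number of integral arcs of the fields $\pm f_i^\e$, each of duration $|r|^{1/m}$.

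\begin{lem}\label{lem:comm}
Let $\phi_s,\psi_s$, $0\le s\le1$, be the flows of time-dependent fields $X_s,Y_s$, with $\phi_0=\psi_0=\mathrm{id}$. Then $\Theta_s=\psi_s^{-1}\circ\phi_1^{-1}\circ\psi_s\circ\phi_1$ is the flow of
\begin{equation}\label{comm}
\int_0^1(\phi_\tau\circ\psi_s)^*[X_\tau,Y_s]\,d\tau .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
The map $\psi_s\circ\Theta_s=\phi_1^{-1}\circ\psi_s\circ\phi_1$ is the flow of $\phi_1^*Y_s$. Differentiating in $s$, we find that $\Theta_s$ is the flow of $\psi_s^*(\phi_1^*Y_s-Y_s)$. Now integrate $\partial_\tau(\phi_\tau^*Y_s)=\phi_\tau^*[X_\tau,Y_s]$ over $[0,1]$. \qed

\subsection{The asymptotic formula}

\begin{lem}\label{lem:asym}
Let $\ff$ be of class $C^{B-1,1}$ near $x_0$. For every $\eta>0$ there is $\delta>0$ such that
\begin{equation}\label{asym}
E^\e_r(x)\in x+r\big(B(\ff)(x_0)+\eta\Bb\big)\qquad\text{whenever } |r|,\ \e,\ |x-x_0|\le\delta .
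\end{equation}
\end{lem}

\noindent{\bf Proof.}
Consider families of fields $W$ depending on small $t,\e>0$ and possibly on parameters $s,\tau\in[0,1]$. For a compact convex set $K$ of $q$-jets, say that $W$ has \emph{type $(q,K)$} if it is bounded in $C^q(\R^n)$ and
\[
\dist\big(j^qW(x),K\big)\to0\quad\text{as }(t,\e,x)\to(0,0,x_0),\quad\text{uniformly in } s,\tau .
\]
Averaging in $\tau$ preserves the type, because $K$ is convex. So does the pull-back by maps $\theta$ with $\|\theta-\mathrm{id}\|_{C^{q+1}}=O(t)$, because the chain rule gives
\[
j^q(\theta^*W)(x)=(j^qW)(\theta(x))+O(t).
\]

\emph{Step 1: if $S$ is basic of depth $q$, then $S(\ff^\e)$ has type $(q,K_S)$.}
The mollification of $S(\ff)$ has this type, since its $q$-jet is an average of nearby $q$-jets of $S(\ff)$. (For $m=1$ use upper semicontinuity.) This settles the case of one entry. If $S$ has two entries, each component of $j^qS(\ff)$ is a linear combination of products $uw$ of derivatives of the entries, of total order at most $q+1$. So one factor, say $u$, is Lipschitz, the other is bounded, and
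\[
|u^\e w^\e-(uw)^\e|\le 2\e\,\mathrm{Lip}(u)\,\|w\|_\infty .
\]
Hence $S(\ff^\e)$ differs from the mollification of $S(\ff)$ by $O(\e)$ in $C^q$.

\emph{Step 2: if $S$ has length $l$ and depth $q$, and either $S$ is basic or $l\ge3$, then $\Psi_S$ is the time-one map of a field $t^lZ_s$, with $Z$ of type $(q,K_S)$.}
For $l=1$ take $Z_s=f_i^\e$ and use Step 1. Let $S=[S',S'']$, with factors of lengths $l',l''$. Then $\Psi_{S'}=\phi_1$ and $\Psi_{S''}=\psi_1$ for the flows $\phi_s,\psi_s$ of fields $t^{l'}X_s$, $t^{l''}Y_s$ such that
\[
X,\,Y\text{ are bounded in }C^{q+1},\qquad [X_\tau,Y_s]\text{ has type }(q,K_S).
\]
For $l=2$ this is Step 1, with $X,Y$ the two mollified entries. For $l\ge3$ it follows from the induction hypothesis, \eqref{K}, and the continuity of the bracket of jets. By Gronwall's lemma $\|\phi_\tau\circ\psi_s-\mathrm{id}\|_{C^{q+1}}=O(t)$. Therefore
\[
Z_s=\int_0^1(\phi_\tau\circ\psi_s)^*[X_\tau,Y_s]\,d\tau
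\]
has type $(q,K_S)$, and $\Psi_S$ is the time-one map of $t^lZ_s$ by Lemma \ref{lem:comm}.

Finally take $S=B$ and $q=0$. The vector $t^{-m}(\Psi_B(x)-x)$ is an average of values of the $Z_s$ at points within $O(t^m)$ of $x$. This gives \eqref{asym} for $r\ge0$. For $r<0$, apply that case to $x=E^\e_{|r|}(y)$, where $y=E^\e_r(x)=x+O(t)$. \qed

\section{H\"older estimates for the minimum time}\label{sec:time}

A \emph{control system} is a family $\mF$ of vector fields on $\R^n$, possibly set-valued. It is \emph{symmetric} if $-\mF=\mF$. An \emph{$\mF$-trajectory} is a concatenation of finitely many integral arcs of members of $\mF$. Given a nonempty closed target $\mT$, let $T(x)$ be the infimum of the durations of the $\mF$-trajectories from $x$ to $\mT$, and put
\[
\mR=\{x: T(x)<\infty\},\qquad d(x)=\dist(x,\mT),\qquad \Omega=\R^n\setminus\mT .
\]
The system satisfies the \emph{nonsmooth H\"ormander condition of step $m$} at $x_0$ if there are brackets $B_1,\dots,B_n$ of length at most $m$, and tuples $\ff_i$ from $\mF$ of class $C^{B_i-1,1}$ near $x_0$, such that every choice of vectors $w_i\in B_i(\ff_i)(x_0)$ is a basis of $\R^n$.

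\begin{defn}[cf.\ \cite{BFS}]\label{def:H}
The system $\mF$ is \emph{H-noncharacteristic of degree $m$} at $x_0\in\partial\mT$ in either of the following cases.

(a) There are an open cone $\mC=\{w: w\cdot\mathbf n>|w|\cos(\vartheta/2)\}$, with $|\mathbf n|=1$ and $0<\vartheta\le\pi$, a bracket $B$ of length $m$, and a tuple $\ff$ from $\mF$ of class $C^{B-1,1}$ near $x_0$, such that $B(\ff)(x_0)\subset\mC$. Moreover, each $z\in\partial\mT$ near $x_0$ has a radius $\rho_z>0$ with $z+(\mC\cap\rho_z\Bb)\subset\mT$.

(b) The point $x_0$ is isolated in $\partial\mT$, and the nonsmooth H\"ormander condition of step $m$ holds at $x_0$.
\end{defn}

\begin{thm}[H\"older continuity of the minimum time]\label{thm:T}
Let $\mF$ be symmetric.

(i) If $\mF$ is H-noncharacteristic of degree $m$ at $x_0\in\partial\mT$, then $T\le C\,d^{1/m}$ in a neighborhood of $x_0$.

(ii) Let $\mF$ be H-noncharacteristic, of some degree, at every point of $\partial\mT$. Suppose that the fields of $\mF$ have a common Lipschitz constant on each bounded set and a common bound $|f(x)|\le C(1+|x|)$. Then $\mR$ is open, $T$ is locally H\"older continuous in $\mR$, and $T(x)\to+\infty$ as $x$ tends to a point of $\partial\mR$. If all the degrees are at most $k$, the exponent is $1/k$.
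\end{thm}

\noindent{\bf Proof of (i).}
Let $x\in\Omega$ be close to $x_0$. We first steer $x$ to $\mT$ along the regularized fields, with a fixed number of arcs and in time at most $C\,d(x)^{1/m}$. The constant $C$ and the neighborhood of $x_0$ will not depend on the small parameter $\e$.

\emph{Case (a).} The radius of the cone can be taken uniform. Indeed, let $z\in\mT$ be near $x_0$, let $w\in\mC$ be short, and let $z'$ be the last point of the segment $[z,z+w]$ that lies in $\mT$. If $z'\ne z+w$, then $z'\in\partial\mT$, and the cone at $z'$ contains later points of the segment, which is absurd. Thus $z+(\mC\cap\rho\Bb)\subset\mT$ for one $\rho>0$ and all $z\in\mT$ near $x_0$.

Put $K=B(\ff)(x_0)$ and fix $\eta>0$ with $K+2\eta\Bb\subset\mC$. Let $z$ be a point of $\mT$ nearest to $x$, and let $r=d(x)/\eta$. By Lemma \ref{lem:asym},
\[
E^\e_r(x)\in x+r(K+\eta\Bb)\subset z+r(K+2\eta\Bb)\subset z+(\mC\cap\rho\Bb)\subset\mT .
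\]
The time spent is a fixed multiple of $r^{1/m}$.

\emph{Case (b).} Here $d(x)=|x-x_0|$. Let $\mM$ be the compact convex set of matrices whose $i$-th column lies in $B_i(\ff_i)(x_0)+\eta\Bb$ for each $i$. Fix $\eta$ so small that all of them are invertible. Then $|Ar|\ge\kappa|r|$ for some $\kappa>0$ and all $A\in\mM$, $r\in\R^n$. Let $E^{i,\e}$ be the maps associated with $B_i,\ff_i$. By Lemma \ref{lem:asym}, used $n$ times, the continuous map
\[
\Phi(r)=E^{n,\e}_{r_n}\circ\dots\circ E^{1,\e}_{r_1}(x)
\]
satisfies $\Phi(r)\in x+\mM r$ on the ball $|r|\le 2d(x)/\kappa$. Fix $A_0\in\mM$. The segment from $\Phi(r)$ to $x+A_0r$ lies in $x+\mM r$. When $r$ is on the boundary of the ball, this segment stays at distance at least $2d(x)$ from $x$, so it misses $x_0$. Hence $\Phi$ has the same Brouwer degree at $x_0$ as $r\mapsto x+A_0r$, namely $\pm1$. Thus $\Phi(r)=x_0$ for some $r$ in the ball, and the time spent is at most a fixed multiple of $|r|^{1/m}$.

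\emph{The limit $\e\to0$.} In both cases the trajectories $y_\e$ are uniformly Lipschitz and stay in a small ball around $x_0$, on a neighborhood of which the cut-off equals $1$. Along a sequence $\e\to0$, the list of fields and signs is constant, the switching and final times converge, and $y_\e$ converges uniformly to a curve $y$ from $x$ to $\mT$. Let $s_0$ be interior to a limit arc, associated with $f\in\mF$, and let $\gamma>0$. By upper semicontinuity and convexity, $\dot y_\e(s)\in f(y(s_0))+\gamma\Bb$ for $s$ near $s_0$ and $\e$ small. The difference quotients of $y_\e$ at $s_0$ with small increments lie in the same set, and hence so do those of $y$. So $\dot y\in f(y)$ almost everywhere on the arc, and $y$ is an $\mF$-trajectory. \qed

\begin{rem}
Case (a) includes \cite[Theorem 3.4]{BFS}. There $\mT$ is locally one side of a $C^1$ hypersurface, with inner normal $\mathbf n$ at $x_0$, and $0\notin B(\ff)(x_0)\cdot\mathbf n$. After changing the sign of one entry if necessary, the compact convex set $B(\ff)(x_0)$ lies in a cone with axis $\mathbf n$ and opening $\vartheta<\pi$. Any such cone is an inner cone near $x_0$.
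\end{rem}

For part (ii) we use a lemma that will also serve for \eqref{eik}. Consider a system $\dot y=f(y,\alpha)$ whose fields $f(\cdot,a)$ obey the common bounds in (ii), and a class of controls $\alpha(\cdot)$ closed under concatenation and time shifts. Let the running cost $\ell(x,a)\ge c>0$ be bounded and uniformly continuous in $x$ on bounded subsets of $\overline\Omega$, uniformly in $a$. Let the exit cost $g$ be bounded below on $\Gamma$, where $\Gamma$ is either $\partial\Omega$ or $\mT$. The value function is defined on the closed set $\Omega\cup\Gamma$ by
\begin{equation}\label{value}
v(x)=\inf\Big\{\int_0^{\tau_x(\alpha)}\ell(y,\alpha)\,ds+g\big(y(\tau_x(\alpha))\big)\ :\ \tau_x(\alpha)<\infty\Big\},
\end{equation}
where $y$ is the trajectory from $x$, $\tau_x(\alpha)$ is the first time it lies in $\mT$, and $\inf\emptyset=+\infty$. In particular $v=g$ on $\Gamma$. Moduli of continuity are taken nondecreasing.

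\begin{lem}[From the boundary to the interior]\label{lem:prop}
Suppose that for each compact set $Q$ there are $\delta>0$ and a modulus $\omega_Q$ such that
\begin{equation}\label{bdry}
|v(x)-v(z)|\le\omega_Q(|x-z|)\qquad\text{for } z\in\Gamma\cap Q,\quad x\in\Omega\cup\Gamma,\quad |x-z|\le\delta .
\end{equation}
Then for each $M>0$ there are $C,\beta>0$ and a compact set $Q$ such that
\begin{equation}\label{prop}
v(x')\le v(x)+C\,\omega_\ell(C|x-x'|)+\omega_Q(C|x-x'|)
\end{equation}
whenever $|x|\le M$, $v(x)\le M$ and $|x-x'|\le\beta$. Here $\omega_\ell$ is the modulus of $\ell$ on $Q\cap\overline\Omega$.

Consequently $\{v<\infty\}$ is open in $\Omega\cup\Gamma$, and $v$ tends to $+\infty$ at each point where $v=+\infty$. On each compact subset of $\{v<\infty\}$ the function $v$ is bounded, and has a modulus of the form $C\omega_\ell(C\rho)+\omega_Q(C\rho)$ for small $\rho$.
\end{lem}

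\noindent{\bf Proof.}
Let $\alpha$ be $\e$-optimal for $x$, with $\e\le1$. Then $\tau_x(\alpha)\le\bar\tau:=(M+1+|\inf g|)/c$. Let $y,y'$ be the trajectories with control $\alpha$ from $x,x'$, where $|x-x'|\le1$. By Gronwall's lemma, up to time $\bar\tau$ they stay in a compact set $Q$ and satisfy $|y-y'|\le C|x-x'|$, with $Q$ and $C\ge\bar\tau$ independent of $x,x',\alpha$. Put $\beta=\min\{1,\delta/C\}$ and $t=\min\{\tau_x(\alpha),\tau_{x'}(\alpha)\}$. By \eqref{value},
\[
v(x')\le\int_0^t\ell(y',\alpha)\,ds+v(y'(t)),\qquad
v(x)+\e\ge\int_0^t\ell(y,\alpha)\,ds+v(y(t)).
\]
One of the points $y(t),y'(t)$ is in $\Gamma\cap Q$, so \eqref{bdry} applies to the pair. Subtracting and letting $\e\to0$ gives \eqref{prop}.

By \eqref{prop}, $v$ is bounded near each point where it is finite. So $\{v<\infty\}$ is open, and on a compact subset we may use a single $M$ and exchange $x$ and $x'$. If $x_j\to x'$ and $v(x_j)$ is bounded, then \eqref{prop} gives $v(x')<\infty$, because $\beta$ does not depend on $j$. \qed

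\medskip
\noindent{\bf Proof of Theorem \ref{thm:T} (ii).}
Let $Q$ be compact. By (i) and a finite covering, there are $k$, $C$ and $0<\delta\le1$ such that
\begin{equation}\label{cover}
T(x)\le C|x-z|^{1/k}\qquad\text{for } z\in\mT\cap Q,\quad |x-z|\le\delta .
\end{equation}
Any upper bound for the degrees can serve as $k$. Apply Lemma \ref{lem:prop} with piecewise constant controls taking values in $\mF$, and with $\ell=1$, $\Gamma=\mT$, $g=0$. \qed

\section{The Dirichlet problem for degenerate eikonal equations}\label{sec:eik}

\subsection{Setting and assumptions}

Let $f_1,\dots,f_\nu$ be Lipschitz on $\R^n$, and let $\sigma$ be the matrix having them as columns. Let $b=(b_1,\dots,b_\nu)$ and $h$ be continuous on $\overline\Omega$. Let $g$ be continuous on $\Gamma$, which is again either $\partial\Omega$ or $\mT=\R^n\setminus\Omega$. For $a\in\R^\nu$, $|a|\le1$, put
\begin{gather*}
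\ell(x,a)=\big(h(x)^2+|b(x)|^2\big)^{1/2}+a\cdot b(x),\\
H(x,p)=\max_{|a|\le1}\{-\sigma(x)a\cdot p-\ell(x,a)\}=|\sigma(x)^tp+b(x)|-\big(h(x)^2+|b(x)|^2\big)^{1/2}.
\end{gather*}
Since $H$ has the same sign as $|\sigma^tp|^2+2b\cdot\sigma^tp-h^2$, the equation in \eqref{eik} is equivalent to $H(x,\nabla u)=0$. (In \cite{BFS} the term $a\cdot b$ has the opposite sign; with the dynamics below this amounts to replacing $b$ by $-b$.)

Let $v$ be the value function \eqref{value} for $\dot y=\sigma(y)\alpha$, with measurable controls $|\alpha|\le1$. Let $T$ and $\mR$ refer to the symmetric system $\mF=\{\sigma a:|a|\le1\}$, which contains the $f_i$.

For $z,z'\in\partial\Omega$, let $L(z,z')$ be the infimum of $\int\ell$ over the trajectories from $z$ to $z'$ that lie in $\Omega$ except for their endpoints. We assume the compatibility condition
\begin{equation}\label{compat}
g(z)-g(z')\le L(z,z')\qquad\text{for all } z,z'\in\partial\Omega,
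\end{equation}
and the lower bounds
\begin{equation}\label{lower}
c:=\inf\ell>0,\qquad \inf g>-\infty .
\end{equation}
For $\Gamma=\partial\Omega$, these bounds are automatic if $\Omega$ is bounded and $h\ne0$ on $\overline\Omega$. The statement in \cite{BFS} asks only that $h\neq0$ in $\Omega$. Its proof uses a bound on $g$, a positive lower bound on $\ell$, and a bound on the exit times of nearly optimal controls. Section \ref{sec:ex} shows that \eqref{lower} cannot be omitted.

A \emph{solution of the free boundary problem} is a pair $(\mO,u)$, with $\mO\supset\mT$ open and $u\in C(\mO\cap\overline\Omega)$ bounded below, such that
\begin{equation}\label{fb}
H(x,\nabla u)=0\ \text{ in }\mO\cap\Omega,\qquad u=g\ \text{ on }\partial\Omega,\qquad u(x)\to+\infty\ \text{ as } x\to\bar x\in\partial\mO .
\end{equation}

We use three standard facts \cite[Chapters II--IV]{BCD}. The value function \eqref{value} is a viscosity solution of $H=0$ in any open subset of $\Omega$ where it is finite and continuous. Uniform limits of subsolutions are subsolutions. The third fact is Ishii's comparison theorem \cite{Is}, in the following form. Let $D$ be bounded and open. Let $H$ be continuous, convex in $p$, and satisfy on $\overline D$
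\[
|H(x,p)-H(y,p)|\le\omega\big(|x-y|(1+|p|)\big),\qquad H(x,0)\le-c<0,
\]
for some modulus $\omega$. If $U,w\in C(\overline D)$ are a subsolution and a supersolution in $D$, and $U\le w$ on $\partial D$, then $U\le w$ in $D$. Our $H$ meets these conditions for every bounded open $D\subset\Omega$.

\subsection{Well-posedness and regularity}

\begin{thm}\label{thm:eik}
Assume \eqref{compat} and \eqref{lower}, and let $\mF$ be H-noncharacteristic at every point of $\partial\Omega$.

(i) The set $\mR$ is open and contains $\mT$, and $v$ is finite exactly at the points of its domain that lie in $\mR$. The function $v$ is bounded below. On each compact subset of $\{v<\infty\}$ it has a modulus of continuity
\begin{equation}\label{modulus}
C\omega_\ell(C\rho)+C\rho^{1/k}+\omega_g(C\rho^{1/k})
\end{equation}
for some $C$ and $k$, where $\omega_\ell,\omega_g$ are the moduli of $\ell,g$ on a suitable bounded set. In particular, $v$ is locally H\"older continuous if $\ell$ and $g$ are. The pair $(\mR,v)$ is the only solution of the free boundary problem \eqref{fb}.

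(ii) If all the degrees are at most $k$, the functions $b,h$ are locally $(1/k)$-H\"older continuous, and $g$ is locally Lipschitz, then $v$ is locally $(1/k)$-H\"older continuous where it is finite.

(iii) If the nonsmooth H\"ormander condition holds at every point of $\Omega$, then $\mR=\R^n$, and $v$ is the only viscosity solution of \eqref{eik} that is continuous on $\overline\Omega$ and bounded below.
\end{thm}

\noindent{\bf Proof.}
\emph{Finiteness.} The set $\mR\supset\mT$ is open by Theorem \ref{thm:T}. Clearly $v\ge\inf g$, and $v$ is finite at the points of $\mR$. Conversely, suppose a measurable control steers $x$ to $\mT$. A piecewise constant control close to it in $L^1$ steers $x$ into the open set $\mR$, so $x\in\mR$.

\emph{Regularity.} We verify \eqref{bdry}. Let $z\in\Gamma\cap Q$, $x\in\Omega$ and $\rho=|x-z|\le\delta$. By \eqref{cover}, some trajectory from $x$ first meets $\partial\Omega$ at a point $z'$ within time $C\rho^{1/k}$. It stays in a bounded set depending only on $Q$. After enlarging $C$, its running cost in either direction and the distance $|z'-z|$ are all at most $C\rho^{1/k}$. In particular
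\[
v(x)\le g(z')+C\rho^{1/k}.
\]
Now run this trajectory backwards from $z'$ to $x$, and continue with any trajectory from $x$ up to its exit point $z''$. The result is admissible for $L(z',z'')$. Using \eqref{compat} and taking the infimum over the second piece, we get
\[
g(z')\le C\rho^{1/k}+v(x).
\]
So $|v(x)-g(z)|\le C\rho^{1/k}+\omega_g(C\rho^{1/k})$. With $C\ge1$ this also holds for $x\in\Gamma$. Lemma \ref{lem:prop} now gives the blow-up at $\partial\mR$, and \eqref{modulus} for small $\rho$. Larger $\rho$ are absorbed by the term $C\rho^{1/k}$, since $v$ is bounded on the compact set. Being continuous, $v$ solves \eqref{fb} with $\mO=\mR$. Part (ii) follows from \eqref{modulus}, because $\ell$ is a Lipschitz function of $(h,b)$.

\emph{Uniqueness.} Let $(\mO,u)$ and $(\mO',w)$ be two solutions. Adding a constant to $u$, $w$ and $g$, we may assume $u,w\ge0$. By convexity,
\begin{equation}\label{convex}
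H(x,\lambda p)\le\lambda H(x,p)-(1-\lambda)c\qquad\text{for } 0\le\lambda\le1 .
\end{equation}
For $M>0$ let $u_M=\min\{u,M\}$ on $\mO\cap\overline\Omega$, and $u_M=M$ on $\Omega\setminus\mO$. This is a subsolution in $\Omega$. Indeed, it is constant near each point of $\Omega\setminus\mO$. In $\mO\cap\Omega$ it is the uniform limit of $\chi_j(u)$, where $\chi_j(s)=-j^{-1}\log(e^{-js}+e^{-jM})$, and these are subsolutions by \eqref{convex} because $0<\chi_j'<1$.

Since $\sigma$ grows at most linearly, $\sigma^t\nabla\log(1+|x|^2)$ is bounded. By \eqref{convex}, for $0<\lambda<1$ and all small $\gamma>0$, the function
\[
U=\lambda u_M-\gamma\log(1+|x|^2)
\]
is therefore a subsolution in $\Omega$, and $U\le g$ on $\partial\Omega$. The open set $D=\{x\in\mO'\cap\Omega: U>w\}$ is bounded because $w\ge0$. Its closure lies in $\mO'$ because $w\le M$ on $D$. Thus $U\le w$ on $\partial D$, and $D$ is empty by comparison. Letting $\gamma\to0$, $\lambda\to1$ and $M\to\infty$, in this order, we obtain $\mO'\subset\mO$ and $u\le w$ on $\mO'\cap\Omega$. Exchanging the two pairs completes the proof of (i).

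\emph{Proof of (iii).} Suppose $x_0\in\partial\mR$, so that $x_0\in\Omega\setminus\mR$. By Theorem \ref{thm:T} (i) for the target $\{x_0\}$, some point of $\mR$ can be steered to $x_0$. Reversing the trajectory gives $x_0\in\mR$, a contradiction. So $\mR=\R^n$, and uniqueness is the case $\mO=\R^n$ of (i). \qed

\subsection{Examples}\label{sec:ex}

The following examples, all with $b=0$, satisfy the hypotheses printed in \cite[Theorem 4.3]{BFS}, but violate \eqref{lower} and one of the conclusions.

\begin{example}[Unbounded domains]
Take $\Omega=\,]0,\infty[$, $f_1=-\partial_x$, $h=e^{-x}$ and $g=0$. Both functions $\pm(1-e^{-x})$ are bounded classical solutions, so uniqueness fails. Next take $\Omega=\{y>0\}\subset\R^2$, $f_1=\partial_x$, $f_2=-\partial_y$, $h=1$ and $g=x$. Then \eqref{compat} holds, but $v$ is not bounded below.
\end{example}

\begin{example}[A running cost vanishing on the boundary]
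Take $\Omega=\{y>0\}\subset\R^2$, $f_1=x\partial_x$, $f_2=-\partial_y$, $g=0$ and
\[
h(x,y)=\mu(y)\max\{1,2-|x|\},\qquad \mu(y)=y^2\sin^2(\pi/y)+e^{-1/y}.
\]
The data are locally Lipschitz on $\overline\Omega$, $h>0$ in $\Omega$, and the degree is $1$ at every boundary point. The line $x=0$ is invariant, so $v(0,1)=2\int_0^1\mu$. From $(e^{-j},1)$ we can descend to $y=1/j$, follow $f_1$ for time $j$ to reach $x=1$, and descend again. Since $\mu(1/j)=e^{-j}$, this gives
\[
v(0,1)-v(e^{-j},1)\ge\int_0^{1/j}\mu\,dy-2je^{-j}\sim\frac1{6j^3}\qquad\text{as } j\to\infty .
\]
Thus $v$ is not H\"older continuous at $(0,1)$ with any exponent.
\end{example}

\end{document}
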